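\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\dv}{\underline{\dim}}
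\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\tc}{\check{t}}
\newcommand{\fc}{\check{f}}
\newcommand{\N}{{\sf N}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\heo}[1]{{{}_{#1}\!\perp}}
\renewcommand{\S}{{\mc{S}}}
\renewcommand{\L}{\mc{L}}

\begin{document}

\title{On the Stabilization of General Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Q,\S)$ be a quiver with potential and $\ep$ a weight. We prove that the $\ep$-stabilization of a general representation is general in the category of $\ep$-semistable representations, and we compute its weight. No reachability, rigidity, nondegeneracy or Jacobi-finiteness is assumed. In the Jacobi-finite case it follows that both of Fei's modified projections preserve general presentations for every rigid presentation. This was known when a completion is extended-reachable. As an application, every face of a generic $F$-polynomial is again a generic $F$-polynomial of a quiver with potential, up to a monomial factor and a monomial substitution.
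\end{abstract}

\maketitle

\section*{Introduction}
\subsection{Projections and general presentations}
Schofield's induction \cite{Sc} studies general representations of a quiver by passing to perpendicular categories. Fei \cite{Fop} developed this method for a finite-dimensional Jacobian algebra $A=J(Q,\S)$. A rigid presentation $e$ of weight $\ep$ determines the category $\rep(e^\perp)$ of $\ep$-semistable modules, which is the module category of an algebra ${}_eA$ \cite{Ja}. Fei constructed two modified projections $\L_e^\pm$ from presentations of $A$ to presentations of ${}_eA$. On modules, $\L_e^+$ is the stabilization functor $\heo\ep$ of \cite{BKT,Fcf}.

By \cite[Theorem 8.8]{Fop}, $\L_e^\pm$ preserves general presentations if the completion $e^\pm$ is extended-reachable. Under the same hypothesis, the facet of a generic $F$-polynomial with outer normal $\ep$ is generic \cite[Corollary 8.11]{Fop}. The proof follows a sequence of mutations, so it applies neither to other rigid presentations nor to nonrigid weights. Moreover, \cite[Example 8.12]{Fop} exhibits a facet with a tame normal that does not come from any quiver with potential (QP) on two vertices without loops and $2$-cycles.

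We show that genericity is nevertheless preserved for every weight, provided that it is measured in the semistable category itself.

\subsection{General semistable representations}
Let $\Rep(Q,\S)$ be the category of all finite-dimensional representations of a QP. Loops and $2$-cycles are allowed. For $\ep\in\mb R^{Q_0}$, the $\ep$-semistable representations form an abelian category $\Rep(\ep^\perp)$. It need not have projectives, but each of its objects $N$ has a weight $\delta_N^\ep$. This is the additive function whose value on a stable representation $V$ is
\[ \delta_N^\ep(V)=\hom(N,V)-\ext^1(N,V). \]
The $\E$-invariant of $N$ in this category is $\e_\ep(N,N)=\hom(N,N)-\delta_N^\ep(N)$.

We call an irreducible component $Z$ of a representation variety \emph{$\ep$-general} if its general point $N$ is semistable and
\[ \dim Z-\dim\mc O_N=\e_\ep(N,N). \]
For $\ep=0$ we omit $\ep$ from the notation. This is then the condition that defines strongly reduced components \cite{GLS,CLS}. Over a finite-dimensional algebra it singles out the cokernels of general presentations \cite{Pl}.

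Write $\omega$ for the skew-symmetric Euler form of $Q$, and $\fc_\ep(M)$ for the part of $M$ that lies above its stabilization; see Section \ref{S:Prelim}.

\begin{theorem}[Theorem \ref{T:main}]\label{intro:T:main}
Let $(Q,\S)$ be any QP, $Z$ a general component, and $\ep$ any weight. Then $\heo\ep$ sends general points of $Z$ to general points of an $\ep$-general component $Z_\ep$. If $M\in Z$ is general and $N=\heo\ep(M)$, then
\[ \delta_N^\ep(V)\ \geq\ \delta_M(V)-\omega(\fc_\ep(M),V) \]
for every $\ep$-stable $V$, with equality when $V$ is a stable factor of $N$.
\end{theorem}

The theorem covers the strongly reduced components of all completed Jacobian algebras (Remark \ref{r:formal}). It fails for other algebras \cite[Example 8.9]{Fop}.

The closest precedent we know concerns preprojective algebras. Baumann, Kamnitzer and Tingley showed that suitable torsion pairs cut a general point of Lusztig's nilpotent variety into general points of components \cite[Section 4]{BKT}. That result, like Mukai's lemma on rigid sheaves \cite{Mu}, rests on the $2$-Calabi--Yau property. Our argument is of the same type. It combines $3$-Calabi--Yau duality with a lifting property of extensions of general representations, and it uses no mutations.

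\subsection{Projections from rigid presentations}
For rigid weights, Theorem \ref{intro:T:main} removes the reachability hypothesis from the genericity assertion of \cite[Theorem 8.8]{Fop}.

\begin{theorem}[Theorem \ref{T:Lpm}]\label{intro:T:Lpm}
Let $(Q,\S)$ be Jacobi-finite, and let $e$ be any basic rigid presentation, of weight $\ep$. Both $\L_e^+$ and $\L_e^-$ send a general presentation $d$ of weight $\delta$ to a general presentation of ${}_eA$. The weight of $\L_e^\pm(d)$ is the restriction of $\delta-\omega(H^\pm,-)$ to $\rep(e^\perp)$, where
\[ H^+=\fc_\ep(\coker d),\qquad H^-=t_\ep(\ker\nu d). \]
\end{theorem}

\subsection{Faces of generic $F$-polynomials}
Let $F_Z$ denote the $F$-polynomial of a general point of $Z$, and let $\N(Z)$ be its Newton polytope.

\begin{theorem}[Theorem \ref{T:faces}]\label{intro:T:faces}
Let $Z$ be a general component of a QP, and let ${\sf\Lambda}$ be any face of $\N(Z)$. There are a QP $(Q',\S')$, a general component $Z'$ of it, and dimension vectors $\gamma_0,\dots,\gamma_r$ such that
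\[ F_Z|_{\sf\Lambda}=\y^{\gamma_0}\,F_{Z'}(\y^{\gamma_1},\dots,\y^{\gamma_r}). \]
If $Z$ contains an $\E$-rigid representation, then so does $Z'$.
\end{theorem}

The QP $(Q',\S')$ is constructed explicitly from the stable factors of the stabilization. The description of a face by the stabilization is due to Fei \cite{Fcf}, and the new point is genericity. For cluster monomials, Li and Pan \cite{LP} identified faces with Newton polytopes of other cluster monomials by combinatorial methods.

These results have three limits. For a nonrigid normal, $Q'$ may have loops and $2$-cycles, and general points of $Z'$ need not be nilpotent (Example \ref{E:tame}). We do not know whether a Jacobi-finite model always exists. Next, not every $\ep$-general component has the form $Z_\ep$ (Example \ref{E:Markov}). Finally, reachability cannot also be dropped from the mutation rule for $C$-matrices in \cite{Fop} (Example \ref{E:mutation}).

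\subsection{Organization}
Section \ref{S:Prelim} sets up the duality, the stabilization functor and general components. Section \ref{S:stab} proves Theorem \ref{intro:T:main}. Section \ref{S:local} transports general semistable representations to local QPs. Section \ref{S:rigid} treats the modified projections. Section \ref{S:F} contains the application to $F$-polynomials and the examples.

\subsection{Notation}
The field $K$ is algebraically closed of characteristic zero, and $K=\mb C$ in Section \ref{S:F}. Quivers are finite, an arrow $a$ runs from $ta$ to $ha$, and paths are written in the order of traversal. Representations are finite-dimensional, and $\mc O_X$ is the orbit of $X$ under base change. Lower-case $\hom$ and $\ext^1$ denote dimensions, and $(-)^*$ is the $K$-dual. We put
\[ \ip{X,Y}=\hom(X,Y)-\ext^1(X,Y),\qquad \ep(X)=\ep\cdot\dv X. \]

Suppose that two irreducible families are given. We say that a map on isomorphism classes \emph{sends general points to general points} if the following holds. For each dense open subset $\mc U$ of the second family, all members of some dense open subset of the first are sent to objects isomorphic to members of $\mc U$. This property is stable under composition.

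\section{Preliminaries}\label{S:Prelim}
\subsection{Quivers with potentials}
A potential $\S$ on $Q$ is a finite linear combination of cycles of length at least two. Formal potentials are treated in Remark \ref{r:formal}. Let $\Rep(Q,\S)$ be the category of representations annihilated by all cyclic derivatives $\partial_a\S$. Its nilpotent objects form the category $\rep(Q,\S)$ of modules over the completed Jacobian algebra $J(Q,\S)$ \cite{DWZ1}.

The differential of the function $\tr\S$ on the affine space $\Rep_\alpha(Q)$ is given by the cyclic derivatives. Thus the representation scheme $\Rep_\alpha(Q,\S)$ is the critical scheme of $\tr\S$.

For representations $X,Y$ of $Q$, the standard map
\[ d^0:\ C^0(X,Y)=\bigoplus_{u\in Q_0}\Hom_K(X(u),Y(u))\longrightarrow C^1(X,Y)=\bigoplus_{a\in Q_1}\Hom_K(X(ta),Y(ha)) \]
has kernel $\Hom(X,Y)$ and cokernel $\Ext^1_{KQ}(X,Y)$. An unadorned $\Ext^1$ is taken in $\Rep(Q,\S)$. The skew-symmetric form
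\[ \omega(X,Y)=\dim C^1(Y,X)-\dim C^1(X,Y) \]
is bilinear in the dimension vectors. The next lemma is a well-known form of the $3$-Calabi--Yau property; see \cite{Gi}.

\begin{lemma}\label{L:CY}
For $X,Y\in\Rep(Q,\S)$ we have $\ip{X,Y}-\ip{Y,X}=\omega(X,Y)$. An exact sequence $0\to L\to M\to R\to0$ in $\Rep(Q,\S)$ gives an exact sequence, natural in $Y$,
\begin{multline}\label{eq:long}
0\to\Hom(R,Y)\to\Hom(M,Y)\to\Hom(L,Y)\to\Ext^1(R,Y)\\
\to\Ext^1(M,Y)\to\Ext^1(L,Y)\xrightarrow{\ \partial\ }\Ext^1(Y,R)^*\to\Ext^1(Y,M)^*.
\end{multline}
Its last map is the transpose of $\Ext^1(Y,M)\to\Ext^1(Y,R)$.
\end{lemma}
\begin{proof}
For $\xi\in C^1(X,Y)$ and $\eta\in C^1(Y,X)$, let $h(\xi,\eta)$ be the coefficient of $st$ in $\tr\S((X\oplus Y)+s\xi+t\eta)$. Consider
\[ C^0(X,Y)\xrightarrow{d^0}C^1(X,Y)\xrightarrow{d^1}C^1(Y,X)^*\xrightarrow{d^2}C^0(Y,X)^*, \]
where $d^1\xi=h(\xi,-)$ and $d^2$ is the transpose of $d^0$ for the pair $(Y,X)$.

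The element $d^1\xi$ is the off-diagonal block of the cyclic derivatives on the triangular representation $(X\oplus Y)+\xi$. Hence $d^1d^0=0$ and $\ker d^1/\Img d^0=\Ext^1(X,Y)$. Since $h$ is symmetric, the transposed sequence is the one for $(Y,X)$. So we have a complex with cohomology
\[ \Hom(X,Y),\quad\Ext^1(X,Y),\quad\Ext^1(Y,X)^*,\quad\Hom(Y,X)^*. \]
Its Euler characteristic gives the first assertion.

The form $h$ is a linear combination of traces of composites of $X(q)$, $\xi_b$, $Y(p)$ and $\eta_a$, where $p,q$ are paths. Therefore the complex is functorial in $X$ and $Y$. Its terms are exact in each variable, and \eqref{eq:long} is part of the resulting long exact sequence.
\end{proof}

We refer to the elements of $\ker d^1$ as cocycles.

\subsection{The stabilization functor}\label{ss:stab}
Let $\ep\in\mb R^{Q_0}$. A representation $N$ is \emph{$\ep$-semistable} if $\ep(N)=0$ and $\ep(L)\leq0$ for all $L\subseteq N$ \cite{Ki}. The semistable objects of $\Rep(Q,\S)$ form an extension-closed abelian subcategory $\Rep(\ep^\perp)$ of finite length. Its simple objects are the \emph{stable} representations. The subobjects of $N$ in this category are the subrepresentations $L$ with $\ep(L)=0$. Note that $\Rep(0^\perp)=\Rep(Q,\S)$.

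Let $M\in\Rep(Q,\S)$. The subrepresentations of $M$ on which $\ep$ is maximal are closed under sums and intersections. Let $M_0=t_\ep(M)$ be the smallest of them and $M_1=\tc_\ep(M)$ the largest \cite{BKT,Fcf}. Throughout the paper we write
\[ N=\heo\ep(M)=M_1/M_0,\qquad R=\fc_\ep(M)=M/M_1,\qquad \br M=M/M_0. \]
The \emph{stabilization} $N$ is semistable. The subrepresentations maximizing $\ep$ are the preimages of the subobjects of $N$ in $\Rep(\ep^\perp)$. The weight $\ep$ is positive on nonzero quotients of $M_0$ and negative on nonzero subrepresentations of $R$. Hence, for every semistable $Y$,
\begin{equation}\label{eq:hom0}
\Hom(M_0,Y)=\Hom(Y,R)=\Hom(M_0,R)=\Hom(M_1,R)=0.
\end{equation}

\subsection{General components}
For $X\in\Rep(\ep^\perp)$, let $\delta_X^\ep$ be the additive function on $\Rep(\ep^\perp)$ that takes the value $\ip{X,V}$ on each stable $V$. Put
\[ \e_\ep(X,Y)=\hom(X,Y)-\delta_X^\ep(Y). \]
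For $\ep=0$ we write $\delta_X$ and $\e$. On nilpotent representations these are the $\delta$-vector and the $\E$-invariant of \cite{DF,DWZ2}. We call $X$ \emph{$\E$-rigid} if $\e(X,X)=0$.

\begin{lemma}\label{L:defect}
For $X,Y\in\Rep(\ep^\perp)$ we have $\ip{X,Y}\geq\delta_X^\ep(Y)$, that is, $\ext^1(X,Y)\leq\e_\ep(X,Y)$. Suppose that equality holds. Then it holds for every subquotient of $Y$ in $\Rep(\ep^\perp)$, and $\Ext^1(X,Y)\to\Ext^1(X,Y'')$ is onto for every quotient $Y''$ of $Y$ in $\Rep(\ep^\perp)$.
\end{lemma}
\begin{proof}
An exact sequence $0\to Y'\to Y\to Y''\to0$ gives
\[ \ip{X,Y}=\ip{X,Y'}+\ip{X,Y''}+\dim\coker\bigl(\Ext^1(X,Y)\to\Ext^1(X,Y'')\bigr). \]
The inequality follows by induction on the length of $Y$. The same identity then gives the remaining assertions.
\end{proof}

By Lemma \ref{L:CY}, $\ip{S,M}=\ip{M,S}-\omega(M,S)$ for every simple $S$. Summing over the composition factors of $M$ and using $\omega(M,M)=0$, we recover the symmetry
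\begin{equation}\label{eq:sym}
\e(M^*,M^*)=\e(M,M)
\end{equation}
of \cite{DWZ2}, where $M^*$ is a representation of the opposite QP.

The tangent spaces of $\Rep_\beta(Q,\S)$ and $\mc O_X$ at $X$ are $\ker d^1$ and $\Img d^0$. So for semistable $X$,
\begin{equation}\label{eq:Voigt}
\dim_X\Rep_\beta(Q,\S)-\dim\mc O_X\ \leq\ \ext^1(X,X)\ \leq\ \e_\ep(X,X).
\end{equation}
The first inequality is an equality exactly when the scheme is smooth at $X$.

\begin{definition}
We call $X$ \emph{$\tau$-regular in $\Rep(\ep^\perp)$} if both inequalities in \eqref{eq:Voigt} are equalities. An irreducible component of $\Rep_\beta(Q,\S)$ is \emph{$\ep$-general} if its general point is semistable and $\tau$-regular in $\Rep(\ep^\perp)$. A $0$-general component is called \emph{general}.
\end{definition}

The term $\tau$-regular comes from \cite{BS}, where the next lemma is proved for finite-dimensional algebras.

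\begin{lemma}\label{L:open}
If $X$ is $\tau$-regular in $\Rep(Q,\S)$, then the unique component through $X$ is general.
\end{lemma}
\begin{proof}
Write $\Rep_\beta=\Rep_\beta(Q,\S)$. For $\ep=0$, \eqref{eq:Voigt} says that $\dim_X\Rep_\beta\leq\dim\GL_\beta-\delta_X(X)$, with equality exactly at the $\tau$-regular points. The left side is constant near a smooth point. So it suffices to show that $X\mapsto\delta_X(X)$ is lower semicontinuous.

We have $\ip{X,Y}=\dim C^0(X,Y)-\dim C^1(X,Y)+\operatorname{rank}d^1$. Hence $D_k=\{(X,Y)\mid\ip{X,Y}\leq k\}$ is closed in $\Rep_\beta\times\Rep_\beta$. It is stable under the action of $\GL_\beta$ on $Y$. If $\pi$ is the affine quotient of $\Rep_\beta$ by $\GL_\beta$, then $(1\times\pi)(D_k)$ is therefore closed.

Two points have the same image under $\pi$ exactly when they have the same composition factors. By Lemma \ref{L:defect}, $\delta_X(X)$ is the minimum of $\ip{X,Y}$ over all $Y$ with $\pi(Y)=\pi(X)$. Thus $\{X\mid\delta_X(X)\leq k\}$ is the preimage of $(1\times\pi)(D_k)$ under $X\mapsto(X,\pi(X))$, and it is closed.
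\end{proof}

\begin{remark}\label{r:formal}
(1). Let $\S$ be a formal potential, and let $Z$ be a strongly reduced component in the sense of \cite{CLS}. That is, $Z$ is a component of the variety of nilpotent representations of dimension $\alpha$, and $\dim Z-\dim\mc O_M=\e(M,M)$ for general $M\in Z$. Deleting all sufficiently long cycles from $\S$ does not change the nilpotent representations of total dimension at most $2|\alpha|$. By \eqref{eq:Voigt}, $Z$ is a general component for the truncated potential. So our results apply to $Z$.

(2). Suppose that $J(Q,\S)$ is finite-dimensional, with all paths of length $p$ equal to zero. A sufficiently long truncation of $\S$ has the same Jacobian algebra, so we may take $\S$ finite. A deformation of a nilpotent representation over an Artinian local algebra is nilpotent, and hence it is killed by the paths of length $p$. By Krull's intersection theorem, these paths vanish near every nilpotent point. The nilpotent representations therefore form an open and closed subset of $\Rep_\alpha(Q,\S)$. Consequently, the strongly reduced components of $J(Q,\S)$ are the general components that contain a nilpotent point.
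\end{remark}

\subsection{General presentations}
Let $B$ be a basic finite-dimensional algebra. A presentation is a map $d:P_-\to P_+$ between projective modules, and its weight is $[P_+]-[P_-]$ \cite{DF}. A general presentation of weight $\delta$ is a general element of $\Hom(P(\delta_-),P(\delta_+))$, where $\delta_\pm=\max(\pm\delta,0)$. Up to homotopy, $d$ is the sum of a minimal presentation of $M=\coker d$ and some $P(v)\to0$. We identify $d$ with the decorated representation $(M,v)$. Its weight is $\delta_M-v$.

\begin{theorem}[{\cite[Theorem 1.2]{Pl}; see also \cite{CLS}}]\label{T:Pl}
The weights of $B$ are in bijection with the pairs $(Z,v)$, where $Z$ is a strongly reduced component and $v$ is a nonnegative integral vector vanishing on the support of $Z$. Under this bijection, the general presentations of weight $\delta$ are the decorated representations $(M,v)$ with $M$ general in $Z$.
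\end{theorem}

Let $\nu$ be the Nakayama functor. The translate $\tau d$ is the decorated representation whose injective presentation is $\nu d$ \cite{DF}. The following consequence of \eqref{eq:sym} is known.

\begin{corollary}\label{C:tau}
Over a finite-dimensional Jacobian algebra, $\tau$ and $\tau^{-1}$ preserve general presentations.
\end{corollary}
\begin{proof}
The functor $\nu$ identifies spaces of projective presentations with spaces of injective presentations. Apply Theorem \ref{T:Pl} to the algebra and to its opposite. By \eqref{eq:sym}, general projective and general injective presentations are described by the same pairs $(Z,v)$.
\end{proof}

\section{Stabilization of general representations}\label{S:stab}
\subsection{Extensions of the stabilization}
We keep the notation $M_0,M_1,N,R,\br M$ of Subsection \ref{ss:stab}. A cocycle $\eta\in C^1(M,M)$ is called \emph{triangular} if it preserves $M_0$ and $M_1$. It then induces a cocycle $\eta_N\in C^1(N,N)$.

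\begin{proposition}\label{P:key}
Suppose that $\e(M,M)=\ext^1(M,M)$ and that every class in $\Ext^1(M,M)$ contains a triangular cocycle.
\begin{enumerate}
\item The rule $[\eta]\mapsto[\eta_N]$ defines a surjection $\Ext^1(M,M)\to\Ext^1(N,N)$.
\item We have $\e_\ep(N,N)=\ext^1(N,N)$. Moreover, $\delta_N^\ep(V)\geq\delta_M(V)-\omega(R,V)$ for every stable $V$, with equality for the stable factors of $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{L:defect} for the weight $0$, the maps
\begin{equation}\label{eq:lift}
\Ext^1(M,M)\to\Ext^1(M,R)\quad\text{and}\quad\Ext^1(M,M)\to\Ext^1(M,\br M)
\end{equation}
are onto, and $\ip{M,N}=\delta_M(N)$. Let $p:M_1\to N$ be the projection and $i:N\to\br M$ the inclusion. By \eqref{eq:hom0}, the maps
\[ \Ext^1(N,N)\xrightarrow{p^*}\Ext^1(M_1,N)\xrightarrow{i_*}\Ext^1(M_1,\br M) \]
are injective. For a triangular cocycle $\eta$, the image of $[\eta]$ in $\Ext^1(M_1,\br M)$ is $i_*p^*[\eta_N]$. Hence $[\eta_N]$ depends only on $[\eta]$.

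(1) Every class in $\Ext^1(M,R)$ comes from a triangular cocycle, by \eqref{eq:lift}. So the restriction $\Ext^1(M,R)\to\Ext^1(M_1,R)$ is zero. The composite
\[ \Ext^1(\br M,R)\xrightarrow{i^*}\Ext^1(N,R)\xrightarrow{p^*}\Ext^1(M_1,R) \]
factors through this restriction, and its second map is injective by \eqref{eq:hom0}. Thus $i^*=0$.

Now let $\zeta\in\Ext^1(M_1,N)$, and consider \eqref{eq:long} for $0\to M_1\to M\to R\to0$. Naturality with respect to $i:N\to\br M$ gives
\[ \partial(i_*\zeta)=\partial(\zeta)\circ i^*=0\quad\text{in }\Ext^1(\br M,R)^*. \]
So $i_*\zeta$ is the restriction of a class in $\Ext^1(M,\br M)$. By \eqref{eq:lift}, that class comes from a triangular cocycle $\eta$. Then $i_*\zeta=i_*p^*[\eta_N]$, whence $\zeta=p^*[\eta_N]$. This proves (1), and it also shows that
\begin{equation}\label{eq:pstar}
p^*:\Ext^1(N,N)\to\Ext^1(M_1,N)\ \text{ is bijective.}
\end{equation}

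(2) The filtration of $M^*$ for the weight $-\ep$ is $R^*\subseteq\br M{}^*\subseteq M^*$. By \eqref{eq:sym}, $M^*$ satisfies the hypotheses of the proposition. For $M^*$, statement \eqref{eq:pstar} says that $\Ext^1(N,N)\to\Ext^1(N,\br M)$ is bijective. Hence $\Ext^1(N,\br M)\to\Ext^1(N,R)$ is zero. Since $M\to R$ factors through $\br M$,
\begin{equation}\label{eq:c0}
\Ext^1(N,M)\to\Ext^1(N,R)\ \text{ is zero.}
\end{equation}

Let $Y$ be semistable, and let $c(Y)$ be the rank of $\Ext^1(Y,M)\to\Ext^1(Y,R)$. Since $\Hom(Y,R)=0$, Lemma \ref{L:CY} gives $\omega(R,Y)=\ip{R,Y}+\ext^1(Y,R)$. Counting dimensions in \eqref{eq:long}, we obtain
\[ \ip{M_1,Y}=\ip{M,Y}-\omega(R,Y)+c(Y). \]
Since $\Hom(M_0,Y)=0$, we have $\Hom(N,Y)=\Hom(M_1,Y)$, and $\Ext^1(N,Y)$ embeds in $\Ext^1(M_1,Y)$. Put $\delta'=\delta_M-\omega(R,-)$. Then
\[ \ip{N,Y}-\delta'(Y)=\bigl(\ip{M,Y}-\delta_M(Y)\bigr)+\bigl(\ext^1(M_1,Y)-\ext^1(N,Y)\bigr)+c(Y). \]
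All three terms on the right are nonnegative. Taking $Y=V$ stable, we get $\delta_N^\ep(V)\geq\delta'(V)$.

For $Y=N$ all three terms vanish, by Lemma \ref{L:defect}, \eqref{eq:pstar} and \eqref{eq:c0} respectively. As $\delta'$ is additive,
\[ \delta'(N)\ \leq\ \delta_N^\ep(N)\ \leq\ \ip{N,N}=\delta'(N). \]
Both inequalities are therefore equalities. The second says that $\e_\ep(N,N)=\ext^1(N,N)$. The first forces $\delta'(V)=\delta_N^\ep(V)$ for each stable factor $V$ of $N$.
\end{proof}

\subsection{Stabilization in families}

\begin{theorem}\label{T:main}
Let $Z$ be a general component of $\Rep_\alpha(Q,\S)$, and let $\ep\in\mb R^{Q_0}$. For every sufficiently small $\GL_\alpha$-stable dense open subset $Z^\circ\subseteq Z$, the following hold.
\begin{enumerate}
\item The vectors $\dv t_\ep(M)$ and $\beta=\dv\heo\ep(M)$ are constant on $Z^\circ$.
\item For each $M\in Z^\circ$, the conclusions of Proposition \ref{P:key} hold, and $\heo\ep(M)$ is $\tau$-regular in $\Rep(\ep^\perp)$.
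\item The points isomorphic to some $\heo\ep(M)$ with $M\in Z^\circ$ form a dense open subset $Z_\ep^\circ$ of an $\ep$-general component $Z_\ep$ of $\Rep_\beta(Q,\S)$. The functor $\heo\ep$ sends general points of $Z$ to general points of $Z_\ep$.
\end{enumerate}
\end{theorem}
\begin{proof}
Having a subrepresentation of a given dimension vector is a closed condition. So we may choose $Z^\circ$ to consist of $\tau$-regular points that all have the same set of dimension vectors of subrepresentations. This set determines $\dv M_0$ and $\dv M_1$, which proves (1). The scheme $\Rep_\alpha(Q,\S)$ is smooth along $Z^\circ$, so $T_MZ^\circ$ is the space of all cocycles.

Let $\mathrm{Fl}=\GL_\alpha/P$ be the variety of flags of graded subspaces of dimensions $\dv M_0\leq\dv M_1$. For $M\in Z^\circ$, the only such flag of subrepresentations is $M_0\subseteq M_1$. Indeed, both members of such a flag maximize $\ep$, so they lie between $M_0$ and $M_1$. The reduced incidence variety in $Z^\circ\times\mathrm{Fl}$ is thus projective and bijective over the smooth variety $Z^\circ$. In characteristic zero it is isomorphic to $Z^\circ$, by Zariski's main theorem. Hence
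\[ Z^\circ\to\mathrm{Fl},\qquad M\mapsto(M_0\subseteq M_1) \]
is an equivariant morphism.

Let $Z^{\rm fl}$ be its fibre over the standard flag. Then $Z^\circ=\GL_\alpha\times^PZ^{\rm fl}$, and $P$ is connected. So $Z^{\rm fl}$ is smooth and irreducible, and
\[ T_MZ^\circ=T_MZ^{\rm fl}+T_M\mc O_M\qquad(M\in Z^{\rm fl}). \]
The points of $Z^{\rm fl}$ are block triangular, and hence so are its tangent vectors. Therefore every class in $\Ext^1(M,M)$ contains a triangular cocycle lying in $T_MZ^{\rm fl}$. Thus Proposition \ref{P:key} applies.

For $M\in Z^{\rm fl}$, the middle diagonal block of $M$ is $N=\heo\ep(M)$. Consider the morphism
\[ \Phi:\GL_\beta\times Z^{\rm fl}\to\Rep_\beta(Q,\S),\qquad(g,M)\mapsto g\cdot N. \]
At $(1,M)$, its differential maps the first factor onto $T_N\mc O_N$ and sends $\eta\in T_MZ^{\rm fl}$ to $\eta_N$. By Proposition \ref{P:key}(1), it is onto the whole tangent space $T_N\Rep_\beta(Q,\S)$.

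Let $Z_\ep$ be the closure of the image of $\Phi$. It is irreducible, contains $N$, and has dimension at least the rank of this differential. It follows that $\Rep_\beta(Q,\S)$ is smooth at $N$ and that $Z_\ep$ is the component through $N$. By Proposition \ref{P:key}(2), $N$ is $\tau$-regular in $\Rep(\ep^\perp)$. This proves (2).

By equivariance, $\Phi$ is a submersion onto a set of smooth points, so its image $Z_\ep^\circ$ is open. Finally, let $\mc U\subseteq Z_\ep$ be dense and open. Then $\heo\ep(M)\in\GL_\beta\cdot\mc U$ for all $M$ in a nonempty open subset of $Z^{\rm fl}$. The $\GL_\alpha$-saturation of that subset is dense and open in $Z$. This proves (3).
\end{proof}

\section{Local quivers with potentials}\label{S:local}
The construction in this section is the local quiver of \cite{AL}, equipped with the restricted potential; compare \cite{To}. We give proofs because we need to follow both components and subrepresentations.

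\subsection{The construction}
Let $V_1,\dots,V_r\in\Rep(\ep^\perp)$ be pairwise nonisomorphic stable representations. For each pair $(i,j)$, choose elements $b=(b_a)\in C^1(V_i,V_j)$ whose classes form a basis of $\Ext^1_{KQ}(V_i,V_j)$. Let $Q'$ have vertices $1,\dots,r$ and an arrow $b:i\to j$ for each chosen element. For a representation $X$ of $Q'$, define a representation of $Q$ by
\[ G(X)=\bigoplus_iV_i\otimes X(i),\qquad G(X)(a)=\sum_iV_i(a)\otimes1+\sum_bb_a\otimes X(b). \]
Expanding the products in $\tr\S(G(X))$, we find
\begin{equation}\label{eq:S'}
\tr\S(G(X))=\sum_i\dim X(i)\,\tr\S(V_i)+\tr\S'(X)
\end{equation}
for a finite linear combination $\S'$ of cycles of $Q'$ that does not depend on $X$. No cycle of length one occurs, because each $V_i$ is a critical point of $\tr\S$. So $(Q',\S')$ is a QP. It need not be reduced.

For a dimension vector $\beta'$ of $Q'$, put $\beta=\sum_i\beta'(i)\dv V_i$ and
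\[ \Psi:\GL_\beta\times\Rep_{\beta'}(Q')\to\Rep_\beta(Q),\qquad(g,X)\mapsto g\cdot G(X). \]

\begin{proposition}\label{P:local}
The functor $G$ is an exact equivalence from $\rep(Q',\S')$ to the category of objects of $\Rep(\ep^\perp)$ whose stable factors are among the $V_i$.

Suppose that $N'\in\rep(Q',\S')$ and that $N=G(N')$ is $\tau$-regular in $\Rep(\ep^\perp)$. Then $N'$ is $\tau$-regular and lies on a general component $Z'$ of $\Rep_{\beta'}(Q',\S')$. Near $(1,N')$, the map $\Psi$ restricts to a smooth morphism from $\GL_\beta\times Z'$ to the component through $N$.
\end{proposition}
\begin{proof}
The functor $G$ is exact and sends the vertex simple $S_i$ to $V_i$. For nilpotent representations $X,Y$ of $Q'$, it induces isomorphisms
\begin{equation}\label{eq:Giso}
\Hom(X,Y)\cong\Hom(GX,GY),\qquad\Ext^1_{KQ'}(X,Y)\cong\Ext^1_{KQ}(GX,GY).
\end{equation}
For vertex simples this holds by construction. The general case follows by induction from the six-term exact sequences of the two path algebras. So $G$ identifies the nilpotent representations of $Q'$ with the representations of $Q$ filtered by the $V_i$.

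By the second isomorphism in \eqref{eq:Giso}, $\Psi$ is smooth at $(1,X)$ for each nilpotent $X$. Critical schemes commute with smooth pullback. In view of \eqref{eq:S'}, near such a point we have an equality of schemes
\begin{equation}\label{eq:crit}
\Psi^{-1}\bigl(\Rep_\beta(Q,\S)\bigr)=\GL_\beta\times\Rep_{\beta'}(Q',\S').
\end{equation}
In particular, a nilpotent $X$ satisfies the relations of $\S'$ if and only if $GX$ satisfies those of $\S$. This gives the equivalence.

The equivalence preserves $\Hom$, $\Ext^1$ and composition factors. Therefore
\[ \e(N',N')=\e_\ep(N,N)=\ext^1(N,N)=\ext^1(N',N'). \]
By \eqref{eq:crit}, $N'$ is a smooth point of $\Rep_{\beta'}(Q',\S')$, so it is $\tau$-regular. Lemma \ref{L:open} and \eqref{eq:crit} give the remaining assertions.
\end{proof}

\subsection{Subrepresentations near the nilpotent locus}

\begin{lemma}\label{L:sub}
Let $N'\in\rep(Q',\S')$. For all $X$ in a neighbourhood of $N'$ in $\Rep_{\beta'}(Q')$, the map $X_1\mapsto G(X_1)$ is a bijection from the subrepresentations of $X$ to the subrepresentations $L\subseteq G(X)$ with $\ep(L)=0$.
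\end{lemma}
\begin{proof}
Let $\mc G$ be the scheme of pairs $(X,L)$, where $X\in\Rep_{\beta'}(Q')$ and $L\subseteq G(X)$ is a subrepresentation with $\ep(L)=0$. It is projective over $\Rep_{\beta'}(Q')$. Let $\mc G'$ be the scheme of pairs $(X,X_1)$ with $X_1\subseteq X$ a subrepresentation. This is a vector bundle over a disjoint union of products of Grassmannians, so it is smooth. The functor $G$ embeds $\mc G'$ as a closed subscheme of $\mc G$. By Proposition \ref{P:local}, the two schemes have the same points over $N'$.

Let $(N',X_1)$ be such a point, and put $X_2=N'/X_1$. The tangent space of $\mc G'$ at this point is an extension of
\[ \ker\bigl(C^1(N',N')\to\Ext^1_{KQ'}(X_1,X_2)\bigr) \]
by $\Hom(X_1,X_2)$. The tangent space of $\mc G$ has the same description, with $\Ext^1_{KQ}(GX_1,GX_2)$ and $\Hom(GX_1,GX_2)$. By \eqref{eq:Giso}, they coincide. Since $\mc G'$ is smooth, it agrees with $\mc G$ near the point.

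Hence the closure of $\mc G\setminus\mc G'$ does not meet the fibre over $N'$. Its image in $\Rep_{\beta'}(Q')$ is closed, and the complement of that image is the required neighbourhood.
\end{proof}

\section{Modified projections for rigid presentations}\label{S:rigid}
In this section $A=J(Q,\S)$ is finite-dimensional and, as in \cite{Fop}, $Q$ has no loops or $2$-cycles. Let $e$ be a basic rigid presentation of weight $\ep$, and put $E=\coker e$. Then $\rep(e^\perp)\simeq\rep({}_eA)$ is the category of $\ep$-semistable $A$-modules. For a module $M$, the submodule $t_\ep(M)$ is the trace of $E$ in $M$, and $\tc_\ep(M)$ is the intersection of the kernels of all maps $M\to\ker\nu e$; see \cite{Fcf} and \cite[Section 1.5]{Fop}.

\subsection{Stabilization over ${}_eA$}
Let $V_1,\dots,V_r$ be the simple objects of $\rep(e^\perp)$, and let $(Q',\S')$ be their local QP. In \cite[Corollary 6.7]{Fop}, a QP for ${}_eA$ is obtained from the theorem of Keller and Liu \cite{KL}. Section \ref{S:local} provides one by a direct computation.

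\begin{corollary}\label{C:rigid}
We have $J(Q',\S')\cong{}_eA$. The functor $\heo\ep$ sends general points of a strongly reduced component of $A$ to general points of a strongly reduced component of ${}_eA$.
\end{corollary}
\begin{proof}
Proposition \ref{P:local} gives $\rep(Q',\S')\simeq\rep({}_eA)$. The Loewy lengths in this category are bounded, so $J(Q',\S')$ is finite-dimensional. Both algebras are basic, and hence they are isomorphic.

Apply Theorem \ref{T:main}, and then apply Proposition \ref{P:local} at a point of $Z_\ep^\circ$. By Remark \ref{r:formal}(2), $Z'$ is a strongly reduced component of ${}_eA$. Smooth morphisms are open, so the inverse of $G$ sends general points of $Z_\ep$ to general points of $Z'$.
\end{proof}

\subsection{The modified projections}
Let $\mc C$ be the cluster category of $(Q,\S)$ \cite{Am}, with suspension $\Sigma$ and canonical cluster-tilting object $\mathbf T$. The functor $F=\Hom_{\mc C}(\mathbf T,-)$ to $\rep(A)$ is full. Objects of $\mc C$ correspond to presentations, and $\Sigma$ corresponds to $\tau$ \cite{KR}. We write $\delta_X$ for the weight of the presentation of $X\in\mc C$.

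Let $U$ correspond to $e$ and $X$ to a presentation $d$. Form triangles
\begin{equation}\label{eq:tri}
U^+\to X^+\to X\to\Sigma U^+,\qquad X\to X^-\to U^-\to\Sigma X,
\end{equation}
where $X\to\Sigma U^+$ is a left $\add(\Sigma U)$-approximation and $U^-\to\Sigma X$ is a right $\add(U)$-approximation. The objects $X^\pm$ are unique up to summands in $\add(U)$. They lie in the Iyama--Yoshino reduction $\mc C_U$ \cite{IY}, whose suspension we denote by $\Sigma_U$. We use the following three facts from \cite{Fop}.
\begin{enumerate}
\item[(a)] $\L_e^\pm(d)$ is the presentation of ${}_eA$ that corresponds to $X^\pm\in\mc C_U$, for a fixed cluster-tilting object of $\mc C_U$ with endomorphism algebra ${}_eA$ \cite[Proposition 8.5 and Definition 8.6]{Fop}.
\item[(b)] The $i$-th coordinate of the weight of $\L_e^\pm(d)$ is $\delta_{X^\pm}(V_i)$ \cite[Lemmas 4.5 and 5.2, Remark 5.8]{Fop}.
\item[(c)] $\coker\L_e^+(d)\cong\heo\ep(\coker d)$ \cite[Theorem 8.7]{Fop}.
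\end{enumerate}
Fact (c) is stated there for minimal presentations. It also holds for $d=(P\to0)$, because then $FX^+$ is a quotient of $FU^+\in\add(E)$ and both sides vanish.

We also need Palu's index formula \cite[Section 2]{Pa}. For a triangle $X_1\to X_2\to X_3\to\Sigma X_1$, put $H=\coker(FX_2\to FX_3)$. Then
\begin{equation}\label{eq:Palu}
\delta_{X_2}=\delta_{X_1}+\delta_{X_3}-\omega(H,-).
\end{equation}
Palu writes the last term as the index minus the coindex of a lift of $H$. On a simple module $S$ this difference is $\ip{H,S}-\ip{S,H}=\omega(H,S)$.

\begin{lemma}\label{L:shift}
For every presentation $d$ we have $\tau\L_e^-(d)\cong\L_e^+(\tau d)$, where $\tau$ on the left is taken over ${}_eA$.
\end{lemma}
\begin{proof}
Choose a left $\add(U)$-approximation $X^-\to U_1$. Its cone is $\Sigma_UX^-$. Since $\Hom(\Sigma^{-1}U^-,U)=0$, every map $X\to U$ extends to $X^-$. So the composite $X\to U_1$ is also a left $\add(U)$-approximation. Its cone $Y$ fits into a triangle
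\[ U_1\to Y\to\Sigma X\to\Sigma U_1, \]
which shows that $Y\cong(\Sigma X)^+$ in $\mc C_U$.

The octahedral axiom gives a triangle $U^-\to Y\to\Sigma_UX^-\to\Sigma U^-$. Its last map vanishes, because objects of $\mc C_U$ have no extensions with $U$. Hence $(\Sigma X)^+\cong\Sigma_UX^-$ in $\mc C_U$, and the lemma follows from (a).
\end{proof}

\begin{theorem}\label{T:Lpm}
For every basic rigid presentation $e$, the maps $\L_e^+$ and $\L_e^-$ send general presentations of weight $\delta$ to general presentations of ${}_eA$. For any $d$ of weight $\delta$, the $i$-th coordinate of the weight of $\L_e^\pm(d)$ is
\[ \delta(V_i)-\omega(H^\pm,V_i),\qquad\text{where }\ H^+=\fc_\ep(\coker d),\quad H^-=t_\ep(\ker\nu d). \]
\end{theorem}
\begin{proof}
Put $M=FX=\coker d$. Since $F$ is full, the approximation properties in \eqref{eq:tri} show that $FX\to F\Sigma U^+$ has kernel $\tc_\ep(M)$. They also show that $FU^-\to F\Sigma X=\ker\nu d$ has image $t_\ep(\ker\nu d)$. Thus
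\[ \coker(FX^+\to FX)\cong H^+,\qquad\coker(FX^-\to FU^-)\cong H^-. \]
The weights of objects in $\add(U)$ vanish on each $V_i$. So the weight formula follows from \eqref{eq:Palu} and (b).

Now let $d$ be general. By Theorem \ref{T:Pl}, $d=(M,v)$, where $M$ is general in a strongly reduced component, $v$ vanishes on the support of $M$, and $\delta=\delta_M-v$. By (c), $\L_e^+(d)=(N,v')$ with $N=\heo\ep(M)$. By Corollary \ref{C:rigid}, $N$ is general in a strongly reduced component of ${}_eA$. The vector $\dv H^+$ is constant for general $d$, and the weight formula gives
\[ v'(i)=\bigl(\delta_N^\ep(V_i)-\delta_M(V_i)+\omega(H^+,V_i)\bigr)+v\cdot\dv V_i. \]
Suppose that $V_i$ is a stable factor of $N$. The first term vanishes by Theorem \ref{T:main}(2). The second vanishes because $V_i$ is a subquotient of $M$. Hence $v'$ is zero on the support of the ${}_eA$-module $N$, and $\L_e^+(d)$ is general by Theorem \ref{T:Pl}.

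Finally, $\L_e^-=\tau^{-1}\L_e^+\tau$ by Lemma \ref{L:shift}. Both $A$ and ${}_eA$ are Jacobian, so the assertion for $\L_e^-$ follows from Corollary \ref{C:tau}.
\end{proof}

\section{Application to $F$-polynomials}\label{S:F}
\subsection{Faces}
The $F$-polynomial of a representation $M$ is
\[ F_M(\y)=\sum_\gamma\chi(\Gr_\gamma(M))\,\y^\gamma, \]
where $\Gr_\gamma(M)$ is the variety of subrepresentations of dimension $\gamma$. It is constant on a dense open subset of an irreducible component $Z$, and we call this value $F_Z$. Its Newton polytope $\N(Z)$ is the convex hull of the dimension vectors of subrepresentations of a general point \cite{Fcf}. For a face ${\sf\Lambda}$, let $F_Z|_{\sf\Lambda}$ be the sum of the terms with exponent in ${\sf\Lambda}$.

\begin{theorem}\label{T:faces}
Let $Z$ be a general component of $\Rep_\alpha(Q,\S)$, and let ${\sf\Lambda}$ be the face of $\N(Z)$ on which a weight $\ep$ is maximal. Fix a general $M\in Z$. Let $V_1,\dots,V_r$ be pairwise nonisomorphic stable representations that include the stable factors of $\heo\ep(M)$, and let $(Q',\S')$ be their local QP. Then there is a general component $Z'$ of $(Q',\S')$ such that
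\[ F_Z|_{\sf\Lambda}=\y^{\dv t_\ep(M)}\,F_{Z'}\bigl(\y^{\dv V_1},\dots,\y^{\dv V_r}\bigr). \]
Moreover:
\begin{enumerate}
\item If $M$ is $\E$-rigid, then $Z'$ is the orbit closure of a nilpotent $\E$-rigid representation.
\item In the setting of Section \ref{S:rigid}, with $M$ an $A$-module and $\ep$ the weight of any rigid $e$, we may take $J(Q',\S')\cong{}_eA$. Then $F_{Z'}$ is the $F$-polynomial of the cokernel of a general presentation of ${}_eA$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a representation $Y$ of $Q$, let $F_Y^\ep$ be the sum of the terms of $F_Y$ whose exponent $\gamma$ satisfies $\ep\cdot\gamma=0$. Choose $Z^\circ$ in Theorem \ref{T:main} so that the $F$-polynomial is constant on it. The description of the subrepresentations maximizing $\ep$ in Subsection \ref{ss:stab} gives, as in \cite{Fcf},
\[ F_Z|_{\sf\Lambda}=\y^{\dv t_\ep(M)}F_Y^\ep\qquad\text{for all }Y\in Z_\ep^\circ. \]

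Write $\heo\ep(M)=G(N')$, and let $Z'$ be the general component given by Proposition \ref{P:local}. For $X\in Z'$ near $N'$ we have $G(X)\in Z_\ep^\circ$. By Lemma \ref{L:sub}, for such $X$ and each $\gamma$ with $\ep\cdot\gamma=0$, there is a bijective morphism
\[ \coprod_{\gamma'}\Gr_{\gamma'}(X)\to\Gr_\gamma(G(X)), \]
where $\gamma'$ runs over the vectors with $\sum_i\gamma'(i)\dv V_i=\gamma$. A bijective morphism preserves Euler characteristics. Hence $F_{G(X)}^\ep=F_X(\y^{\dv V_1},\dots,\y^{\dv V_r})$, and taking $X$ general proves the formula.

If $M$ is $\E$-rigid, then $\Ext^1(M,M)=0$. Proposition \ref{P:key} gives $\e(N',N')=0$, which proves (1). Assertion (2) follows from Corollary \ref{C:rigid} and Theorem \ref{T:Pl}.
\end{proof}

By Remark \ref{r:formal}(1), assertion (1) applies to the $F$-polynomials of all cluster monomials in skew-symmetric cluster algebras \cite{DWZ2}.

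\subsection{Examples}

\begin{example}\label{E:tame}
We revisit \cite[Example 8.12]{Fop}. The quiver has arrows $a:2\to1$, $b:3\to2$ and $c,d:1\to3$, with $\S=acb$ and $\ep=(1,0,-1)$. Let $V_\lambda$ have dimension $(1,0,1)$, with $c=\lambda$ and $d=1$. The general representation of weight $(1,1,-1)$ is $M=P_2\oplus V_\lambda$ with $\lambda\neq0$. It is semistable, and its stable factors are $S_2$ (twice), $V_0$ and $V_\lambda$.

For $\mu\in\{0,\lambda\}$, the local quiver has arrows $a_\mu:S_2\to V_\mu$ and $b_\mu:V_\mu\to S_2$, and a loop $c_\mu$ at $V_\mu$. The potential is
\[ \S'=a_0c_0b_0+\lambda a_\lambda b_\lambda+a_\lambda c_\lambda b_\lambda. \]
The component $Z'$ has one modulus, namely the scalar by which $c_\lambda$ acts. So its general point is not nilpotent. We have
\[ F_{Z'}=(1+z_1+z_1z_2+z_1^2z_2)(1+z_3). \]
The substitution $z_1=y_2$, $z_2=z_3=y_1y_3$ yields the hexagonal facet found in \cite{Fop}.
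\end{example}

\begin{example}\label{E:Markov}
An $\ep$-general component need not have the form $Z_\ep$. Consider the Markov quiver, with arrows $a_i:1\to2$, $b_i:2\to3$ and $c_i:3\to1$ for $i=1,2$. Take the Jacobi-finite potential
\[ \S=a_1b_1c_1+a_2b_2c_2-a_1b_2c_1a_2b_1c_2. \]
Let $V$ and $V'$ have dimension $(1,1,1)$, with $a_1=b_2=1$ on $V$, with $a_2=b_1=1$ on $V'$, and with all other arrows zero. They are nonisomorphic and stable for $\ep=(1,0,-1)$.

The Hessian of $\tr\S$ at $V$ pairs $b_1$ with $c_1$ and $a_2$ with $c_2$. Its kernel is the tangent space of the orbit, so $\Ext^1(V,V)=0$. Hence $\e_\ep(V,V)=0$, and the orbit closure of $V$ is $\ep$-general.

Suppose that $V=\heo\ep(M)$ for a general point $M$ of a general component. The function $\delta'=\delta_M-\omega(\fc_\ep(M),-)$ agrees on $V$ and $V'$, since they have the same composition factors. Theorem \ref{T:main} then gives the contradiction
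\[ 1=\ip{V,V}=\delta'(V)=\delta'(V')\leq\ip{V,V'}\leq0. \]
\end{example}

\begin{example}\label{E:mutation}
The mutation rule of \cite[Theorem 7.6]{Fop} does need a hypothesis. Let $Q$ be the cycle $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}4\xrightarrow{d}1$, with $\S=(abcd)^2$, and let $e=(0\to P_1)$. The Schur-reduction vector $\gamma_+(e)$ is the dimension vector of $P_1$ modulo the images of its radical endomorphisms. It is a column of the $C$-matrix of the negative completion of $e$ \cite[Proposition 3.13]{Fop}. Since $P_1$ is uniserial of length seven, $\gamma_+(e)=(1,1,1,1)$.

The mutation at $4$ is admissible, and $\ep(4)=0$. The rule predicts the new coordinate $\gamma_+'(4)=\max(1,1)-1=0$. But $\mu_4(e)$ is the projective at $1$ of the mutated QP, whose quiver has an arrow $1\to4$. This arrow survives in the Schur reduction, so $\gamma_+'(4)\geq1$.

Thus the rule fails without reachability. The same example contradicts \cite[Conjecture 7.10]{Fop}, which asserts this rule for all indecomposable general presentations. The potential here is degenerate, and we do not decide the conjecture for nondegenerate potentials.
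\end{example}

\end{document}
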